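# The limit of broadband transmission enhancement and the optimality of mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the broadband transmission through a barrier can be increased by surrounding it with a weakly heterogeneous medium of unlimited length, random or not. The model is the Helmholtz equation in layered media and in two- and three-dimensional waveguides. Evanescent modes are included and the multiple scattering may be arbitrarily strong. Write the transmission eigenvalues as $\sin^2\vartheta_j$. We prove that, for any barrier and any concave nondecreasing function $\phi$, such media cannot asymptotically increase the band average of $\sum_j\phi(\vartheta_j)$. For a symmetric slab barrier these are the only constraints, and every eigenvalue distribution that satisfies them is produced by mirror symmetric media. In particular, the optimal broadband transmission of a channel with bare transmission $\Gamma<0.84$ is $0.7246\ldots\times\arcsin\sqrt\Gamma$. For a thin opaque barrier, mirror symmetry is also necessary for reaching this optimum.

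## 1. Introduction

An opaque barrier can be made transparent at one frequency by placing it in a resonator. Imaging and communication require transmission over a band of frequencies, which is much harder to obtain.

Disorder can provide a broadband gain if it is mirror symmetric about the barrier. This was found for chaotic quantum dots in [15] and for diffusive slabs in [5], and it was confirmed with microwaves in [6]; see also [8]. The simulations in [5] show that open channels reappear and that the gain peaks at a certain slab length. Borcea and Garnier [3] analyzed the effect mathematically. They computed the mean transmission for randomly layered media, and for random waveguides to first order in the scattering strength. More recently, symmetric media have been optimized numerically and experimentally [17]. It has also been observed that maximizing the broadband transmission over one side of a barrier selects the mirror image of the other side [16].

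These studies concern particular ensembles or designs. They leave open how large the enhancement can be, which distributions of transmission eigenvalues can occur, and whether some other correlation between the two sides would do better than mirror symmetry.

We answer these questions for the class of all media that converge weakly to the bare barrier. This class contains the realizations of the random media in the scaling regimes of [3], whatever their length. We prove a family of inequalities that holds for every barrier (Theorem 2). For symmetric slab barriers, we show that these inequalities characterize the attainable eigenvalue distributions, and that mirror symmetric media attain all of them (Theorem 3). This gives the exact optimal transmissivity and the exact maximal number of open channels (Corollary 1). Finally, we show for thin opaque barriers that the two halves of an optimal medium must have asymptotically the same impedance matrix (Theorem 4).

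Limits on bandwidth derived from causality go back to Bode and Fano [7], and they are often obtained from Herglotz functions [2]. The use of the argument of such a function is classical [1]. In one dimension, the behavior of Weyl functions and reflection coefficients under weak limits was studied by Breimesser and Pearson [4] and by Remling [12], and our scalar upper bound is a short consequence of the same ideas. The main new ingredients are a multimode inequality for transmission angles and a construction that saturates it. The construction borrows from the optimal stopping of martingales and from the duality method for Young measures [10].

Section 2 treats layered media, where the mechanism is easiest to see. Section 3 contains the main results, for waveguides, and section 4 is a summary. The proofs are in the appendixes.

## 2. Optimal transmission in layered media

We define the class of media in section 2.1 and express the transmission through an angle in section 2.2. Section 2.3 describes how this angle changes when a symmetric pair of reflectors is added. The attainable enhancement is determined in section 2.4.

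### 2.1. Setup

The density is constant and the reference wave speed is one. We write $n=c^{-2}$ and use $E=\omega^2$ as the frequency variable. A *medium* is a measurable function $n$, bounded above and below by positive constants and equal to $1$ for large $|z|$. A wave with squared transverse wavenumber $\lambda$ satisfies
$$u''(z)+[E\,n(z)-\lambda]\,u(z)=0 .\tag{2.1}$$
Normal incidence corresponds to $\lambda=0$. In view of section 3, we let $\lambda$ range over a finite set $\Lambda\subset[0,\infty)$. A *band* is a compact interval $I\subset(0,\infty)$. The propagating waves are indexed by
$$\Xi=\{\xi=(\lambda,E)\in\Lambda\times I:\ E>\lambda\},\qquad \beta(\xi)=\sqrt{E-\lambda},$$
and $d\xi$ denotes Lebesgue measure on this finite union of intervals. If $T$ is the transmission coefficient, the *transmission angle* $\vartheta\in[0,\pi/2]$ is defined by $|T|=\sin\vartheta$.

The barrier is a fixed medium $n_b$, with transmission angle $\theta$. A sequence of media $n_k$ is *admissible* if
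$$0<n_{\min}\le n_k\le n_{\max}<\infty,\qquad \int (n_k-n_b)f\to0\quad\text{for all } f\in L^1 .\tag{2.2}$$
The length of the media is unrestricted. Three examples are:

- Perturbations with $\sup|n_k-n_b|\to0$, as in the weakly heterogeneous regime of [3, 9].
- Almost every realization of $n_b+\mu(|z|/\ell_k)\mathbf 1_{\{d/2<|z|<L_k\}}$ with $\ell_k\to0$, as in the white-noise regime. Here the barrier lies in $|z|<d/2$, and $\mu$ is stationary, ergodic, centered and bounded by a constant less than one.
- Arbitrary structures of bounded contrast whose distance to the barrier tends to infinity.

The angles $\vartheta_k$ typically oscillate rapidly with frequency. A measurable family $(\rho_\xi)$ of probability measures on $[0,\pi/2]$ is their *limit distribution* if
$$\int_\Xi f(\xi,\vartheta_k(\xi))\,d\xi\to\int_\Xi\int f(\xi,\vartheta)\,\rho_\xi(d\vartheta)\,d\xi$$
for every continuous $f$ on $\overline\Xi\times[0,\pi/2]$. Such a limit always exists along a subsequence.

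### 2.2. Model of the barrier

Let $u_\pm$ be the solutions of (2.1) equal to $\beta^{-1/2}e^{\pm i\beta z}$ near $\pm\infty$, and set $m_\pm=\pm u_\pm'(0)/u_\pm(0)$. Conservation of flux gives $\operatorname{Im}m_\pm=|u_\pm(0)|^{-2}$. The Wronskian of $u_-$ and $u_+$ has modulus $2/|T|$, so
$$\sin\vartheta=\frac{2\sqrt{\operatorname{Im}m_-\operatorname{Im}m_+}}{|m_-+m_+|}\le\sin\Theta,\qquad \Theta=\arg(m_-+m_+)\in(0,\pi).\tag{2.3}$$
With the notation $\langle\Theta\rangle=\min(\Theta,\pi-\Theta)$, this says that $\vartheta\le\langle\Theta\rangle$. Equality holds when $n$ is even, because then $m_-=m_+$.

In this section $n_b$ is even, so $\theta=\langle\Theta_b\rangle$. The basic example is the slab $n_b=n_1>1$ in $|z|<d/2$. For this barrier,
$$\cot\Theta_b=q:=\frac12\Big(\frac{\beta'}{\beta}-\frac{\beta}{\beta'}\Big)\sin(\beta'd),\qquad \beta'=\sqrt{En_1-\lambda},\tag{2.4}$$
and $\sin^2\theta=1/(1+q^2)$. For a thin slab, $q>0$ is the opacity parameter of [3].

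### 2.3. Reflection by a distant symmetric pair

The next lemma is proved in Appendix A.1.

**Lemma 1.** *Let $n$ be an even medium with angle $\Theta$. Let $1+v$ be a medium whose reflection coefficient has modulus $r(\xi)$. For large $L$, the angle of $n(z)+v(z-L)+v(-z-L)$ is*
$$\Theta_L=\Theta+\arg(1+we^{-2i\Theta})-\arg(1+w),\qquad w=w_0(\xi)e^{2i\beta L},\tag{2.5}$$
*where $|w_0|=r$ and $w_0$ does not depend on $L$. If the phase of $w$ is uniformly distributed, then $\Theta_L-\Theta$ has mean zero and variance $2r^2\sin^2\Theta+O(r^4)$.*

Thus $\Theta$ evolves as a martingale when symmetric layers are added. The transmitted intensity $\sin^2\Theta$ is convex for $\Theta<\pi/4$. This explains the finding of [3] that weak symmetric disorder helps when the barrier transmits less than $1/2$.

### 2.4. Transmission enhancement

**Theorem 1.** *Let $n_b$ be even. A family $(\rho_\xi)$ is the limit distribution of an admissible sequence if and only if*
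$$\int\vartheta\,\rho_\xi(d\vartheta)\le\theta(\xi)\quad\text{for a.e. }\xi\in\Xi.\tag{2.6}$$
*In that case one can take $n_k=n_b+\mu_k$, with $\mu_k$ smooth, even and compactly supported, and $\sup|\mu_k|\to0$.*

The proof is in Appendix A.2. The largest mean of $\sin^2\vartheta$ allowed by (2.6) is $F(\theta)$, where $F$ is the concave envelope of $\sin^2$ on $[0,\pi/2]$:
$$F(\theta)=\begin{cases}\kappa\,\theta,&\theta\le\theta_*,\\ \sin^2\theta,&\theta\ge\theta_*,\end{cases}\qquad \tan\theta_*=2\theta_*,\qquad \kappa=\frac{\sin^2\theta_*}{\theta_*}.\tag{2.7}$$
Numerically, $\theta_*\approx1.1656$, $\sin^2\theta_*\approx0.8446$ and $\kappa\approx0.7246$. When $\theta<\theta_*$, an optimal medium transmits the intensity $\sin^2\theta_*$ on a finely distributed fraction $\theta/\theta_*$ of the frequencies, and nothing elsewhere. For example, a bare transmission of $10^{-4}$ can be increased by a factor of about $72$, and no more.

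We can compare this with stationary disorder. The coefficients of the series in [3, Theorem 1] equal $\sin^2((k+1)\theta)$, with $\cot\theta=q$. The series therefore sums to $\mathbb E[U/(U^2+q^2)]$, where $U=2|T_+|^{-2}-1$ and $T_+$ is the transmission coefficient of one random section. This is at most $1/(2q)$. As $q\to\infty$, these random media reach at most the fraction $1/(2\kappa)\approx0.69$ of the optimum.

## 3. Optimal transmission in waveguides

In a waveguide the medium couples all the modes, so a single angle is no longer enough. After the setup in section 3.1, we introduce impedance matrices in section 3.2 and state the basic inequalities in section 3.3. The main results are in section 3.4.

### 3.1. Setup

The waveguide is $\Omega=D\times\mathbb R$, where $D$ is a bounded interval or a bounded Lipschitz domain in $\mathbb R^2$. The pressure satisfies
$$\Delta p+E\,n(x,z)\,p=0\ \text{ in }\Omega,\qquad p=0\ \text{ on }\partial\Omega.\tag{3.1}$$
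Media and admissible sequences are defined as in section 2.1, but they may now depend on $x$. Unless stated otherwise, the barrier $n_b(x,z)$ is an arbitrary medium.

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $D$, with real orthonormal eigenfunctions $\varphi_j$. There are $N=N(E)=\#\{j:\lambda_j<E\}$ propagating modes $\beta_j^{-1/2}\varphi_j(x)e^{\pm i\beta_jz}$, where $\beta_j=\sqrt{E-\lambda_j}$. Let $\mathcal T(E)$ be the $N\times N$ transmission matrix in this basis. We write its singular values as $\sin\vartheta_j$, with $\vartheta_j\in[0,\pi/2]$, and denote the angles of the barrier by $\theta_j$. The transmissivity is
$$g=\operatorname{Tr}(\mathcal T^*\mathcal T)=\sum_{j=1}^N\sin^2\vartheta_j .$$

### 3.2. Impedance matrices of the two half guides

Let $\Omega_\pm=\Omega\cap\{\pm z>0\}$ and let $\zeta$ belong to the upper half plane $\mathbb C_+$. Denote by $u_l^\pm\in H^1(\Omega_\pm)$ the solution of $\Delta u+\zeta nu=0$ that vanishes on the wall and equals $\varphi_l$ at $z=0$. Define
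$$M_{\pm,jl}(\zeta)=\pm\int_D\varphi_j\,\partial_zu_l^\pm(x,0)\,dx=-\int_{\Omega_\pm}\big(\nabla u_l^\pm\cdot\nabla v-\zeta n\,u_l^\pm v\big).\tag{3.2}$$
Here $v$ is any $H^1$ function that vanishes on the wall and has trace $\varphi_j$. We call these Dirichlet-to-Neumann matrices the impedance matrices.

Let $M_{\pm,J}$ be their leading $J\times J$ blocks, and let $Y_{\pm,J}=(M_{\pm,J}-M_{\pm,J}^*)/(2i)$. By (3.2), the blocks are symmetric and holomorphic in $\mathbb C_+$, with $Y_{\pm,J}>0$. Set
$$M_J=M_{-,J}+M_{+,J},\qquad t_J=2\,Y_{+,J}^{1/2}\,M_J^{-1}\,Y_{-,J}^{1/2}.\tag{3.3}$$
Values at real $E$ are understood as limits from $\mathbb C_+$.

**Lemma 2.** *(i) For a.e. $E>0$, the matrix $t_J(E)$ exists for all $J$ and has rank at most $N$. Its $N$ largest singular values converge to the numbers $\sin\vartheta_j(E)$ as $J\to\infty$.*

*(ii) Along an admissible sequence, $M_{\pm,J}(\zeta)$ converges to the corresponding matrix of the barrier, for every $J$ and every $\zeta\in\mathbb C_+$.*

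The proof is in Appendix B.1. The convergence in (ii) fails on the real axis, and this is what makes enhancement possible.

### 3.3. Transmission through the system

Let $\phi$ be continuous, concave and nondecreasing on $[0,\pi/2]$, with $\phi(0)=0$. Writing $s_i$ for singular values, define
$$\Psi_J=\sum_{i=1}^J\phi\big(\arcsin s_i(t_J)\big),\qquad \Psi_0=0 .$$
The role of $m_-+m_+$ in (2.3) is played by the pivots of Gaussian elimination,
$$d_j=\frac{\det M_j}{\det M_{j-1}},\qquad \alpha_j=\arg d_j\in[0,\pi],\qquad \det M_0=1 .$$
Since $1/d_j$ is the last diagonal entry of $M_j^{-1}$, each $d_j$ maps $\mathbb C_+$ into $\mathbb C_+$. Hence each $\alpha_j$ is a bounded harmonic function.

**Lemma 3.** *Let $M_{\pm,J}$ be any matrices with $Y_{\pm,J}\ge0$ whose sum has nonzero leading principal minors. Then $\|t_j\|\le1$ and*
$$\Psi_j\le\Psi_{j-1}+\phi(\langle\alpha_j\rangle),\qquad 1\le j\le J.\tag{3.4}$$

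This leads to an exact bound on Lorentzian frequency averages, valid for every medium.

**Lemma 4.** *Let $P_\zeta(E)=\pi^{-1}\operatorname{Im}\zeta/|E-\zeta|^2$. For every $J$ and every $\zeta\in\mathbb C_+$,*
$$\int_{\mathbb R}P_\zeta(E)\,\Psi_J(E)\,dE\le\Psi_J(\zeta).\tag{3.5}$$

The last lemma controls the high evanescent modes, uniformly in the medium.

**Lemma 5.** *There is a constant $C$, depending only on $D$, $I$ and $n_{\max}$, such that*
$$\sum_{j>J}\int_I\langle\alpha_j(E)\rangle\,dE\le CJ^{-1/2},\qquad J\ge1 .$$

These three lemmas are proved in Appendixes B.2–B.4.

### 3.4. Enhanced transmission

The first main result assumes no symmetry. It is proved in Appendix B.5.

**Theorem 2.** *For every barrier, every admissible sequence, every band $I$ and every continuous, concave, nondecreasing $\phi$,*
$$\limsup_{k\to\infty}\int_I\sum_{j=1}^{N(E)}\phi\big(\vartheta^{(k)}_j(E)\big)\,dE\le\int_I\sum_{j=1}^{N(E)}\phi\big(\theta_j(E)\big)\,dE.\tag{3.6}$$

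Since $I$ is arbitrary, one may insert any continuous nonnegative weight, such as the power spectrum of a pulse. For random media that are almost surely admissible, (3.6) holds almost surely. It then also holds in the mean, because the integrals are bounded.

A measurable family of measures $\nu_E$ on $[0,\pi/2]$, of mass $N(E)$, is the *limit distribution* of a sequence of media if
$$\int_I\sum_j f(E,\vartheta_j^{(k)}(E))\,dE\to\int_I\int f(E,\vartheta)\,\nu_E(d\vartheta)\,dE$$
for all continuous $f$. The next theorem shows that for symmetric slabs there is no constraint other than (3.6).

**Theorem 3.** *Let $n_b=n_b(z)$ be even and let $I$ be any band. A family $(\nu_E)$ is the limit distribution of an admissible sequence if and only if, for a.e. $E\in I$,*
$$\int\min(\vartheta,s)\,\nu_E(d\vartheta)\le\sum_{j=1}^{N(E)}\min(\theta_j(E),s)\quad\text{for all }s\in[0,\pi/2].\tag{3.7}$$
*In that case it is the limit distribution of mirror symmetric media $n_b+\mu_k(z)$, with $\mu_k$ smooth and compactly supported, and $\sup|\mu_k|\to0$.*

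**Corollary 1.** *Let $n_b=n_b(z)$ be even and let $0<\tau<1$. With the suprema taken over all media $n(x,z)$, of any length, that satisfy $|n-n_b|\le\varepsilon$, we have*
$$\lim_{\varepsilon\to0}\ \sup_n\int_I g\,dE=\int_I\sum_jF(\theta_j)\,dE,\tag{3.8}$$
$$\lim_{\varepsilon\to0}\ \sup_n\int_I\#\{j:\sin^2\vartheta_j>\tau\}\,dE=\int_I\sum_j\min\Big(1,\frac{\theta_j}{\arcsin\sqrt\tau}\Big)\,dE.\tag{3.9}$$
*The limits are unchanged if the suprema are restricted to mirror symmetric media. For an arbitrary barrier, both formulas hold with $\le$ in place of $=$.*

Both statements are proved in Appendix B.6. For an opaque slab with transmission eigenvalues $\Gamma_j\ll1$, the bare transmissivity $\sum_j\Gamma_j$ can thus be raised to about $0.7246\sum_j\sqrt{\Gamma_j}$. The largest band-averaged number of almost fully open channels is about $(2/\pi)\sum_j\sqrt{\Gamma_j}$.

The last theorem, proved in Appendix B.7, shows that the optimum requires symmetry.

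**Theorem 4.** *Let $n_b=n_b(z)$ be even and let $N\ge1$ be constant on $I$. Assume that $\Theta_b(\lambda_j,E)\le\theta_*$ for $j\le N$ and $E\in I$. If an admissible sequence satisfies*
$$\int_I g^{(k)}\,dE\to\int_I\sum_jF(\theta_j)\,dE,$$
*then $M^{(k)}_{-,N}(E)-M^{(k)}_{+,N}(E)\to0$ in measure on $I$.*

For the slab (2.4), the assumption means that $q\ge\cot\theta_*\approx0.429$ for each propagating mode. It holds for a thin slab whose transmission eigenvalues are below $0.84$. The conclusion concerns the impedances rather than the media, because a medium can be modified in ways that waves in the band barely detect.

## 4. Summary

The natural variables for broadband transmission are the angles $\arcsin\sqrt{\Gamma_j}$. Weak heterogeneity can redistribute them among frequencies and channels, but it cannot increase the band average of any concave nondecreasing function of them. For symmetric slab barriers this principle is a complete description of the attainable eigenvalue distributions. Mirror symmetric media attain all of them, and for thin opaque barriers the optimal transmissivity forces symmetry.

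The upper bounds hold for arbitrary penetrable barriers, while the converse is proved only for barriers that are layered and even. The media are lossless, and we give no estimate of the length needed to approach the optimum.

## Appendix A. Derivation of the results for layered media

We use two standard facts.

**(H)** If uniformly bounded harmonic functions converge pointwise in $\mathbb C_+$, their boundary values converge weak-$*$ in $L^\infty(\mathbb R)$. This holds because the Poisson kernels span a dense subspace of $L^1$.

**(D)** Consider Markov chains on a compact interval with time step $h$. Suppose that their increments have mean zero, variance $h\,b(\Theta)^2+o(h)$ and fourth moment $o(h)$, uniformly in $\Theta$, where $b$ is Lipschitz and vanishes at the endpoints. Then the chains converge in law to the solution of $d\Theta=b(\Theta)\,dB$, with $B$ a Brownian motion [14, Section 11.2].

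### A.1. Proof of Lemma 1

To the left of the reflector $v(z-L)$, and for $z\ge0$, the new outgoing solution is proportional to $u_++Re^{2i\beta L}\overline{u_+}$. Here $R$ is the reflection coefficient of $1+v$. Put $w=Re^{2i\beta L}\,\overline{u_+(0)}/u_+(0)$. The new impedance is
$$\frac{m_++w\,\overline{m_+}}{1+w}=m_+\,\frac{1+we^{-2i\Theta}}{1+w}.$$
It lies in $\mathbb C_+$ for all $|w|<1$, so (2.5) follows by continuity from $w=0$. Expanding the logarithms gives
$$\Theta_L-\Theta=\operatorname{Im}\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,w^l\,(e^{-2il\Theta}-1).$$
This has mean zero and variance $2\sum_l l^{-2}r^{2l}\sin^2(l\Theta)$. $\Box$

### A.2. Proof of Theorem 1

*Necessity.* For fixed $\lambda$, the functions $m_\pm$ are boundary values of Weyl functions, which map $\mathbb C_+$ into $\mathbb C_+$. Along an admissible sequence they converge at each point of $\mathbb C_+$, by the proof of Lemma 2(ii) applied on a half line. By (H), $\Theta_k\to\Theta_b$ weak-$*$. Since $\vartheta_k\le\Theta_k$ and $\vartheta_k\le\pi-\Theta_k$, we obtain (2.6).

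*Sufficiency.* Consider the measures on $\overline\Xi\times[0,\pi]$ with first marginal $d\xi$. They form a compact metrizable space for weak convergence. Because the marginal is fixed, this convergence extends to bounded test functions that are measurable in $\xi$ and continuous in $\Theta$. An even medium defines the element $[\Theta]=d\xi\,\delta_{\Theta(\xi)}$.

Fix $\varepsilon\in(0,1/2)$. Let $\mathcal N_\varepsilon$ be the set of media $n_b+\mu$, where $\mu\in C_c^\infty$ is even, $|\mu|\le\varepsilon$, and $\mu=0$ wherever $n_b\ne1$. Let $\mathcal A_\varepsilon$ be the closure of the set of their measures $[\Theta]$.

A Markov kernel $Q(\xi,\Theta;d\Theta')$ that is measurable in $\xi$ and weakly continuous in $\Theta$ acts continuously on our space of measures. Call it *allowed* if it maps $\mathcal A_\varepsilon$ into itself. By continuity, it suffices to check this on the measures of media in $\mathcal N_\varepsilon$. Compositions of allowed kernels are allowed. So is any kernel that is a limit of allowed kernels for a.e. $\xi$ and all $\Theta$.

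**Step 1: one pair of reflectors.** Let $v\in C_c^\infty$, with $|v|\le\varepsilon$ and reflection modulus $r(\xi)$. Let $Q_r$ be the kernel obtained from (2.5) by taking $w$ uniform on the circle of radius $r(\xi)$. If $n\in\mathcal N_\varepsilon$, the media in Lemma 1 belong to $\mathcal N_\varepsilon$ for large $L$. Since $\partial_E\beta>0$, the Riemann–Lebesgue lemma gives $[\Theta_L]\to[\Theta]Q_r$ as $L\to\infty$. Hence $Q_r$ is allowed.

**Step 2: many weak reflectors.** Let $\Pi_t$ be the semigroup of $d\Theta=\sin\Theta\,dB$. For a function $\sigma(\xi)\ge0$, let $\Pi_\sigma$ be the kernel that runs this diffusion for the time $\sigma(\xi)$.

Take $\gamma\in(1,1+\varepsilon/2)$ and a real $\psi\in C_c^\infty$. Let $0\le\chi\le1$ be a smooth cutoff equal to one near the origin. For a large integer $M$, use the reflector
$$v(z)=(\gamma-1)\,\chi(z/\ell)+M^{-1/2}\psi(z).$$
By the Liouville–Green approximation, the transfer matrices of the two slow transitions, written in flux-normalized amplitudes, are diagonal and unitary up to $O(1/\ell)$. The error is uniform on compact subsets of $\Xi$. As $\ell\to\infty$, the reflection modulus therefore tends to that of $M^{-1/2}\psi$ in the homogeneous medium $\gamma$. By the Born expansion, this equals
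$$M^{-1/2}\,\frac{E\,|\hat\psi(K)|}{K}+O(M^{-1}),\qquad K=2\sqrt{\gamma E-\lambda},\qquad \hat\psi(K)=\int\psi(z)e^{iKz}dz.$$
Note that $K$ is bounded away from zero on $\overline\Xi$.

Choose $\ell=\ell_M$ so that the error due to the transitions is at most $1/M$ where $E-\lambda\ge1/M$. The resulting moduli $r_M$ satisfy, for every $\xi\in\Xi$,
$$2Mr_M^2\to\sigma_{\gamma,\psi}:=2E^2|\hat\psi(K)|^2/K^2 .$$
By Lemma 1 and (D), $(Q_{r_M})^M\to\Pi_{\sigma_{\gamma,\psi}}$. This kernel is therefore allowed. By the semigroup property, so is $\Pi_\sigma$ for any finite sum $\sigma$ of functions $\sigma_{\gamma,\psi}$.

**Step 3: acting on each wave separately.** We claim that $\Pi_\sigma$ is allowed for every bounded measurable $\sigma\ge0$. The difficulty is that a reflector tuned to one wave also acts on waves with other values of $\lambda$ and the same $K$. We use $\gamma$ to move these unwanted resonances into a set of small measure.

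Let $O\subset\mathbb R$ be open and dense, with measure less than $\delta$. The set $\Xi'=\{(\lambda,E)\in\overline\Xi:E\notin O\}$ is compact. Fix $(\lambda_0,E_0)\in\Xi'$ and consider the condition
$$E+(\lambda-\lambda_0)/\gamma\in O\quad\text{for all }\lambda\in\Lambda\setminus\{\lambda_0\}.\tag{A.1}$$
At $E=E_0$, it holds for $\gamma$ in a finite intersection of open dense subsets of $(1,1+\varepsilon/2)$. Fix such a $\gamma$. Then (A.1) and $\gamma E>\lambda_0$ hold for all $E$ in an open interval $U\ni E_0$.

Let $\sigma_0\ge0$ be continuous and compactly supported in $U$. Define an even function $h\in C_c(\mathbb R)$ by
$$h(K)=\frac KE\sqrt{\sigma_0(E)/2}\quad\text{for }K=2\sqrt{\gamma E-\lambda_0},\ E\in U,$$
and $h(K)=0$ for the other $K\ge0$. Suppose that $(\lambda,E')\in\Xi'$ and $h(2\sqrt{\gamma E'-\lambda})\ne0$. Then $E'=E+(\lambda-\lambda_0)/\gamma$ for some $E\in U$, and (A.1) forces $\lambda=\lambda_0$.

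The function $h$ is a uniform limit of Fourier transforms of real even functions $\psi\in C_c^\infty$. Hence $\sigma_0(E)\mathbf 1_{\{\lambda=\lambda_0\}}$ is a uniform limit on $\Xi'$ of functions $\sigma_{\gamma,\psi}$. By a finite partition of unity, every continuous $\sigma\ge0$ on $\overline\Xi$ is a uniform limit on $\Xi'$ of finite sums of such functions. Since $\delta$ is arbitrary, every bounded measurable $\sigma\ge0$ is a limit in measure of such sums. A subsequence converges a.e., and the claim follows.

**Step 4: stopping.** Take measurable functions $0\le\Theta^-\le\Theta_b\le\Theta^+\le\pi$ on $\Xi$, and set
$$S(\xi,\Theta)=(\Theta-\Theta^-(\xi))_+\,(\Theta^+(\xi)-\Theta)_+ .$$
For $h>0$, consider the kernel that runs the diffusion from $\Theta$ for the time $hS(\xi,\Theta)^2$. On the measure $[\Theta]$ of a given medium it acts as $\Pi_\sigma$, with $\sigma(\xi)=hS(\xi,\Theta(\xi))^2$. It is therefore allowed, by Step 3.

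Iterating this kernel and letting $h\to0$, we conclude from (D) that the transition kernels of
$$d\Theta=S(\xi,\Theta)\sin\Theta\,dB$$
are allowed. Started at $\Theta_b$, this process is a martingale confined to $[\Theta^-,\Theta^+]$. It converges almost surely to a zero of its diffusion coefficient, that is, to $\Theta^-$ or $\Theta^+$. Thus the family of two-point laws on $\{\Theta^-(\xi),\Theta^+(\xi)\}$ with mean $\Theta_b(\xi)$ belongs to $\mathcal A_\varepsilon$, for every $\varepsilon$.

**Step 5: duality.** Map these two-point families to $[0,\pi/2]$ by $\Theta\mapsto\langle\Theta\rangle$, and let $\mathcal K$ be the closure of the resulting set. By a diagonal argument, each element of $\mathcal K$ is the limit distribution of media $n_k\in\mathcal N_{\varepsilon_k}$ with $\varepsilon_k\to0$. The set $\mathcal K$ is convex: use one pair $\Theta^\pm$ on a periodic set of frequencies of given density and another pair on its complement, and let the period tend to zero.

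For continuous $f(\xi,\vartheta)$, let $\hat f(\xi,\cdot)$ be the concave envelope of $\Theta\mapsto f(\xi,\langle\Theta\rangle)$ on $[0,\pi]$. It is symmetric about $\pi/2$, hence nondecreasing on $[0,\pi/2]$. Its value at $\Theta_b$ is the supremum of the two-point averages with mean $\Theta_b$. In this supremum it is enough to use $\Theta^-=a\Theta_b$ and $\Theta^+=\Theta_b+a'(\pi-\Theta_b)$ with rational $a,a'\in[0,1]$, so nearly optimal pairs can be chosen measurably. Therefore
$$\max_{\rho\in\mathcal K}\int_\Xi\int f\,d\rho_\xi\,d\xi=\int_\Xi\hat f(\xi,\theta(\xi))\,d\xi.\tag{A.2}$$
If $\rho$ satisfies (2.6), Jensen's inequality gives $\int f\,d\rho_\xi\le\hat f(\xi,\theta(\xi))$. Thus no continuous $f$ separates $\rho$ from $\mathcal K$, and $\rho\in\mathcal K$ by the Hahn–Banach theorem. $\Box$

## Appendix B. Derivation of the results for waveguides

We write $\mathfrak a_\zeta(u,v)=\int(\nabla u\cdot\nabla\bar v-\zeta n\,u\bar v)$ and denote identity matrices by $\mathbf I$. By polar decomposition, the nonzero singular values of $t_J$ are those of
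$$2\,C\,M_J^{-1}C'\qquad\text{whenever }\ C^*C=Y_{+,J},\quad C'C'^*=Y_{-,J}.\tag{B.1}$$

### B.1. Proof of Lemma 2

(i) Exclude the thresholds $\lambda_j$ and the Dirichlet eigenvalues of $-n^{-1}\Delta$ in $\Omega$, $\Omega_-$ and $\Omega_+$. These form a countable set. For the other $E$, the usual Fredholm theory on a bounded section, closed by the modal radiation condition, applies. It shows that the Dirichlet problems in $\Omega_\pm$ have unique outgoing solutions, which are the local $H^1$ limits of the solutions at $E+i\eta$ as $\eta\downarrow0$.

Thus $M_\pm(E)$ are bounded maps from the trace space $\mathcal H=\{f:\sum_j\sqrt{\lambda_j}|f_j|^2<\infty\}$ to its dual. Taking harmonic test functions in (3.2) shows that $-M_\pm$ differs from $\operatorname{diag}(\sqrt{\lambda_j})$ by a compact operator.

Let $C_\pm:\mathcal H\to\mathbb C^N$ map the Dirichlet data to the outgoing mode amplitudes. Conservation of flux gives $C_\pm^*C_\pm=Y_\pm$. If $(M_-+M_+)f=0$, then $C_\pm f=0$, so $f$ extends to a decaying solution in $\Omega$ and must vanish. Hence $M_-+M_+$ is invertible.

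Let $p_0$ be the solution in $\Omega_-$ with incoming amplitudes $a$ and zero trace at $z=0$. Green's formula gives $\partial_zp_0(\cdot,0)=2iC_-^Ta$. Continuity of $\partial_zp$ shows that the trace $f$ of the full wave satisfies $(M_-+M_+)f=\partial_zp_0(\cdot,0)$. Therefore
$$\mathcal T=2i\,C_+(M_-+M_+)^{-1}C_-^T .$$

For an invertible operator that is the sum of a coercive and a compact operator, the Galerkin solutions on increasing subspaces with dense union converge [13, Section 4.2]. Denoting by $C_{\pm,J}$ the restrictions to the first $J$ modes, we get
$$2i\,C_{+,J}M_J^{-1}C_{-,J}^T\to\mathcal T .$$
The matrix $Y_{-,J}$ is real, because $M_{-,J}$ is symmetric. Hence (B.1) applies with $C=C_{+,J}$ and $C'=C_{-,J}^T$. Finally, the pivots are Herglotz functions, so their boundary values are nonzero a.e. Thus all the $M_J(E)$ are invertible for a.e. $E$.

(ii) For $\zeta\in\mathbb C_+$, taking imaginary and real parts gives $|\mathfrak a_\zeta(u,u)|\ge c\|u\|_{H^1}^2$, uniformly in $k$. The solutions $u_k$ with trace $\varphi_l$ are therefore bounded in $H^1(\Omega_\pm)$. A subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. By (2.2), $n_ku_k\to n_bu$ in distributions, so $u$ is the unique solution for the barrier. It remains to use (3.2) with a compactly supported $v$. $\Box$

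### B.2. Proof of Lemma 3

For a unitary matrix $U$ on $\mathbb C^J\oplus\mathbb C^J$, with lower left block $U_{21}$, let $\vartheta_i(U)=\arcsin s_i(U_{21})$, in decreasing order. Set $\ell_\phi(U)=\sum_i\phi(\vartheta_i(U))$. We first show that
$$\ell_\phi(UV)\le\ell_\phi(U)+\ell_\phi(V).\tag{B.2}$$

The $\vartheta_i(U)$ are the canonical angles between $\mathbb C^J\oplus0$ and its image under $U$. The sum of the canonical angles is a unitarily invariant metric on the Grassmannian [11]. This gives (B.2) for $\phi(\vartheta)=\vartheta$, in which case we write $\ell$ for $\ell_\phi$.

Next take $\phi=\min(\cdot,s)$, and let $k$ be the number of angles of $U$ that exceed $s$. By the cosine-sine decomposition, $U$ is a direct sum of plane rotations by the angles $\vartheta_i(U)$, up to block diagonal unitary factors. Any plane rotation differs from $\operatorname{diag}(1,-1)$ by a matrix of rank one. Replacing the $k$ largest rotations in this way gives a unitary $U'$ with
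$$\operatorname{rank}(U-U')\le k,\qquad \ell_\phi(U)=ks+\ell(U').$$
Define $k'$ and $V'$ from $V$ in the same way. Since $UV-U'V'$ has rank at most $k+k'$, Weyl's inequality gives $\vartheta_{i+k+k'}(UV)\le\vartheta_i(U'V')$. Hence
$$\ell_\phi(UV)\le(k+k')s+\ell(U'V')\le\ell_\phi(U)+\ell_\phi(V).$$
A general $\phi$ is a uniform limit of nonnegative combinations of the functions $\min(\cdot,s)$. This proves (B.2).

We now factor the scattering matrix into rank-one pieces, as in the Livšic theory of characteristic functions. Let
$$W=\begin{pmatrix}Y_{-,J}^{1/2}\\ Y_{+,J}^{1/2}\end{pmatrix},\qquad Y=W^*W=Y_{-,J}+Y_{+,J}.$$
Let $G_j$ be $M_j^{-1}$, padded with zeros to size $J\times J$, and set
$$S_j=\mathbf I-2i\,WG_jW^*,\qquad S_0=\mathbf I .$$
The identity $G_j-G_j^*=-2i\,G_j^*YG_j$ shows that $S_j$ is unitary. By (B.1), its lower left block has the same nonzero singular values as $t_j$. Thus $\|t_j\|\le1$ and $\ell_\phi(S_j)=\Psi_j$.

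By block inversion, $G_j-G_{j-1}$ has rank one. Moreover,
$$\det S_j=\det(\mathbf I-2iG_jY)=\overline{\det M_j}\,/\det M_j .$$
The unitary matrix $S_{j-1}^{-1}S_j$ therefore differs from $\mathbf I$ by a matrix of rank at most one, and its determinant is $e^{-2i\alpha_j}$. It must have the form $\mathbf I+(e^{-2i\alpha_j}-1)vv^*$, with a unit vector $v=(v_-,v_+)$. Its lower left block has rank at most one and norm
$$2\sin\alpha_j\,|v_-|\,|v_+|\le\sin\alpha_j .$$
Now (3.4) follows from (B.2). $\Box$

### B.3. Proof of Lemma 4

We drop the index $J$. The idea is to make the pair $(M_-,M_+)$ mirror symmetric at a chosen point $\zeta_0\in\mathbb C_+$. We use three transformations, with coefficients independent of $\zeta$. Each preserves holomorphy, the positivity of $Y_\pm$, and the singular values of $t$.

The first is $M_\pm\mapsto A^*M_\pm A$, with $A$ invertible. The second is $M_\pm\mapsto M_\pm\pm X$, with $X$ Hermitian. For these two the invariance follows from (B.1).

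For the third, write $M_\pm=i(\mathbf I-R_\pm)(\mathbf I+R_\pm)^{-1}$, where $R_\pm$ are strict contractions. For either sign,
$$Y=(\mathbf I+R^*)^{-1}(\mathbf I-R^*R)(\mathbf I+R)^{-1}=(\mathbf I+R)^{-1}(\mathbf I-RR^*)(\mathbf I+R^*)^{-1},$$
and
$$M_-+M_+=2i(\mathbf I+R_-)^{-1}(\mathbf I-R_-R_+)(\mathbf I+R_+)^{-1}.$$
By (B.1), $t$ has the same singular values as
$$(\mathbf I-R_+^*R_+)^{1/2}\,(\mathbf I-R_-R_+)^{-1}\,(\mathbf I-R_-R_-^*)^{1/2}.$$
The third transformation is $(R_-,R_+)\mapsto(V^*R_-U,\ U^*R_+V)$, with $U$ and $V$ unitary. It conjugates the last matrix by $V$.

Use the first two transformations to obtain $M_-(\zeta_0)=i\mathbf I$, so that $R_-(\zeta_0)=0$. By the singular value decomposition, the third makes $R_+(\zeta_0)$ diagonal, with any phases that we choose. The number $i+2x$, with $x\ge0$, corresponds to $|R|=x/\sqrt{1+x^2}$, which takes every value in $[0,1)$. We can therefore arrange that $M_+(\zeta_0)=\operatorname{diag}(i+2x_j)$. A final shift gives
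$$M_-(\zeta_0)=M_+(\zeta_0)=\operatorname{diag}(x_j+i).$$

Let $\alpha_j$ now denote the arguments of the pivots of the transformed pair. By Lemma 3,
$$\Psi_J(\zeta)\le\sum_{j=1}^J\phi(\langle\alpha_j(\zeta)\rangle)$$
in $\mathbb C_+$, and hence a.e. on $\mathbb R$. Equality holds at $\zeta_0$, where the singular values of $t$ are $|x_j+i|^{-1}=\sin\alpha_j(\zeta_0)$. The function $\phi(\langle\cdot\rangle)$ is concave on $[0,\pi]$ and each $\alpha_j$ is bounded and harmonic. Jensen's inequality gives
$$\int P_{\zeta_0}\Psi_J\,dE\le\sum_j\phi\Big(\Big\langle\int P_{\zeta_0}\alpha_j\,dE\Big\rangle\Big)=\sum_j\phi(\langle\alpha_j(\zeta_0)\rangle)=\Psi_J(\zeta_0).\qquad\Box$$

### B.4. Proof of Lemma 5

Let $V_j$ be the space of functions in $H_0^1(\Omega)$ whose trace at $z=0$ lies in the span of $\varphi_1,\dots,\varphi_j$. Let $w_j=\varphi_j(x)e^{-\sqrt{\lambda_j}|z|}$. Then $\|\nabla w_j\|^2=2\lambda_j^{1/2}$ and $\|w_j\|^2=\lambda_j^{-1/2}$, and $w_j$ is orthogonal to $V_{j-1}$ for the form $\mathfrak a_0$.

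The pivot $d_j$ is a Schur complement. By (3.2), this means that $-d_j(\zeta)=\mathfrak a_\zeta(u,w_j)=\mathfrak a_\zeta(u,u)$, where $u\in w_j+V_{j-1}$ satisfies $\mathfrak a_\zeta(u,v)=0$ for all $v\in V_{j-1}$. For real $\zeta<\lambda_1/n_{\max}$ the form is coercive, so $-d_j$ is analytic and positive there.

Near $\zeta=0$ we have $u=w_j+\zeta y+O(\zeta^2)$, where $y\in V_{j-1}$ solves $\mathfrak a_0(y,v)=\int nw_j\bar v$ for all $v\in V_{j-1}$. Therefore
$$\frac{d_j(\zeta)}{d_j(0)}=1-A_j\zeta-B_j\zeta^2+O(\zeta^3),\qquad A_j=\frac{\int nw_j^2}{2\sqrt{\lambda_j}},\quad B_j=\frac{\|\nabla y\|^2}{2\sqrt{\lambda_j}}.$$
Clearly $A_j\le C\lambda_j^{-1}$. The trace and Poincaré inequalities give
$$\|\nabla y\|^2=\int nw_j\bar y\le\frac{2n_{\max}}{\sqrt{\lambda_j}}\,\sup_z\|y(\cdot,z)\|_{L^2(D)}\le C\lambda_j^{-1/2}\|\nabla y\|,$$
so $B_j\le C\lambda_j^{-3/2}$.

The imaginary part of $-\log(-d_j)$ is $\pi-\alpha_j$. It is bounded and vanishes on $(-\infty,\lambda_1/n_{\max})$. The Herglotz representation gives
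$$-\log\frac{d_j(\zeta)}{d_j(0)}=\frac1\pi\int_0^\infty(\pi-\alpha_j(E))\Big(\frac1{E-\zeta}-\frac1E\Big)dE.$$
Comparing the coefficients of $\zeta^2$, we find
$$\frac1\pi\int_0^\infty\frac{\pi-\alpha_j(E)}{E^3}\,dE=B_j+\frac{A_j^2}2\le C\lambda_j^{-3/2}.$$
Since $D$ has dimension at most two, $\lambda_j\ge cj$. The lemma follows by summing over $j>J$ and using $\langle\alpha_j\rangle\le\pi-\alpha_j$. $\Box$

### B.5. Proof of Theorem 2

After subtracting a constant and interpolating linearly, we may assume that $\phi(0)=0$ and that $\phi$ is Lipschitz. Superscripts $(k)$ and $b$ refer to the media $n_k$ and $n_b$. Lemmas 2(i), 3 and 5 give
$$\int_I\sum_j\phi(\vartheta_j^{(k)})\,dE\le\int_I\Psi_J^{(k)}\,dE+CJ^{-1/2},\tag{B.3}$$
with $C$ independent of $k$ and $J$.

Fix $J$. The functions $\Psi_J^{(k)}$ are uniformly bounded on $\mathbb R$. Let $\overline\Psi$ be any of their weak-$*$ limit points. By Lemmas 4 and 2(ii),
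$$\int P_\zeta\,\overline\Psi\,dE\le\lim_k\Psi_J^{(k)}(\zeta)=\Psi_J^b(\zeta),\qquad\zeta\in\mathbb C_+ .$$
Letting $\zeta$ approach the real axis, we get $\overline\Psi\le\Psi_J^b$ a.e. The upper limit of the left side of (B.3) is therefore at most $\int_I\Psi_J^b\,dE+CJ^{-1/2}$.

By Lemma 2(i), $\Psi_J^b(E)\le N(E)\phi(\pi/2)$ and $\Psi_J^b(E)\to\sum_j\phi(\theta_j(E))$ a.e. Dominated convergence as $J\to\infty$ gives (3.6). $\Box$

### B.6. Proof of Theorem 3 and Corollary 1

For necessity, apply Theorem 2 on every subinterval of $I$, with $\phi=\min(\cdot,s)$ and $s$ rational. Lebesgue's differentiation theorem and continuity in $s$ give (3.7).

For sufficiency, note that the modes decouple in a medium that does not depend on $x$. Mode $j$ then solves (2.1) with $\lambda=\lambda_j$. Let $\Lambda$ be the set of distinct eigenvalues $\lambda_j<\max I$, and let $\mathcal K$ be the set constructed in Appendix A.2. The families
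$$\nu_E=\sum_{j\le N(E)}\rho_{(\lambda_j,E)},\qquad\rho\in\mathcal K,$$
form a compact convex set $\mathcal K'$. Each of them is attained by media of the required form.

Let $f(E,\vartheta)$ be continuous. Applying (A.2) to $f$ times the multiplicity of $\lambda$, we get
$$\max_{\nu\in\mathcal K'}\int_I\int f\,d\nu_E\,dE=\int_I\sum_j\hat f(E,\theta_j(E))\,dE .$$
On $[0,\pi/2]$, the function $\hat f(E,\cdot)$ is continuous, concave and nondecreasing. Up to a constant, it is a uniform limit of nonnegative combinations of the functions $\min(\cdot,s)$. If $\nu$ satisfies (3.7), it follows that
$$\int f\,d\nu_E\le\int\hat f\,d\nu_E\le\sum_j\hat f(E,\theta_j(E)).$$
Hence $\nu\in\mathcal K'$ by the Hahn–Banach theorem. This proves Theorem 3.

For the upper bounds in the corollary, apply Theorem 2 to near maximizers with $\varepsilon_k\to0$. Use $\phi=F\ge\sin^2$ for (3.8), and $\phi(\vartheta)=\min(1,\vartheta/\arcsin\sqrt\tau)$ for (3.9). This argument works for every barrier.

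For the lower bounds, fix $s\in(0,\pi/2)$ and apply Theorem 3 to $\nu_E=\sum_j\rho_j$, where
$$\rho_j=\Big(1-\frac{\theta_j}s\Big)\delta_0+\frac{\theta_j}s\,\delta_s\ \text{ if }\theta_j<s,\qquad\rho_j=\delta_{\theta_j}\ \text{ otherwise}.$$
Each $\rho_j$ has mean $\theta_j$, so (3.7) holds by Jensen's inequality. The choice $s=\theta_*$ gives (3.8). For (3.9), take $s>\arcsin\sqrt\tau$, use the lower semicontinuity of the mass of open sets, and let $s$ decrease to $\arcsin\sqrt\tau$. $\Box$

### B.7. Proof of Theorem 4

Fix a real unit vector $e\in\mathbb R^N$ and put $m_\pm=e^TM^{(k)}_{\pm,N}e$. Since the matrices are symmetric, by polarization it suffices to show that $m_--m_+\to0$ in measure.

**Step 1: equality in the first pivot.** Make a constant orthogonal change of the first $N$ coordinates so that $e$ is the first basis vector. This does not change $\Psi_J$ for $J\ge N$, nor the pivots with $j>N$. We now have $\alpha_1=\arg(m_-+m_+)$. Define $\tilde\alpha\in[0,\pi/2]$ by
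$$\sin\tilde\alpha=|t_1|=\frac{2\sqrt{\operatorname{Im}m_-\operatorname{Im}m_+}}{|m_-+m_+|},$$
so that $\tilde\alpha\le\alpha_1$. Apply Lemmas 2(i) and 3 with $\phi=F$, and use $\sin^2\vartheta\le F(\vartheta)\le\kappa\vartheta$. This gives
$$0\le\kappa\alpha_1-F(\tilde\alpha)\le\kappa\sum_{j\le N}\alpha_j+\kappa\sum_{j>N}\langle\alpha_j\rangle-g^{(k)}.\tag{B.4}$$

By Lemma 2(ii) and (H), $\alpha_j\to\alpha_j^b$ weak-$*$. On the convex set of matrices with positive imaginary part, $\sum_{j\le N}\alpha_j$ is the continuous branch of $\arg\det$ that equals $N\pi/2$ at $i\mathbf I$. It is therefore unaffected by the change of basis. The matrix of the barrier is diagonal in the original basis, so
$$\sum_{j\le N}\alpha_j^b=\sum_{j\le N}\Theta_b(\lambda_j,E)=\sum_j\theta_j .$$
For $j>N$ the pivots of the barrier are real, so $\alpha_j^b\in\{0,\pi\}$ and $\int_I\langle\alpha_j\rangle\,dE\to0$. Lemma 5 allows us to sum these limits over $j>N$.

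By assumption, $\int_I g^{(k)}\,dE\to\kappa\int_I\sum_j\theta_j\,dE$. Thus (B.4) yields
$$\kappa\alpha_1-F(\tilde\alpha)\to0\quad\text{in }L^1(I).\tag{B.5}$$

**Step 2: the limit law of the impedances.** The function $\operatorname{Re}(m_\pm/i)^{1/2}$ is positive, harmonic, and at least $|m_\pm/2|^{1/2}$. Hence $\int_I|m_\pm|^{1/2}dE$ is bounded in $k$. Every subsequence therefore has a further subsequence along which $(m_-,m_+)$ generates a Young measure. For a.e. $E$, this measure is the law of a random pair $(Z_-,Z_+)$ in the closed upper half plane. Put
$$Z=\frac{Z_-+Z_+}2,\qquad\Delta=\frac{Z_--Z_+}2 .$$
It is enough to prove that $\Delta=0$ almost surely.

The nonnegative function in (B.5) is continuous where $m_-+m_+\ne0$, and it vanishes there only if $\tilde\alpha=\alpha_1\le\theta_*$. The equality $\tilde\alpha=\alpha_1$ forces $\operatorname{Im}m_-=\operatorname{Im}m_+$. Thus, almost surely, $\Delta$ is real and $Z$ lies in the closed sector $\Sigma=\{0\le\arg Z\le\theta_*\}$. Both statements are also true when $Z=0$.

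Let $f$ be bounded and continuous on the product of two closed upper half planes, and holomorphic in its interior. By (H),
$$\mathbb E f(Z_-,Z_+)=f(m_b,m_b)\tag{B.6}$$
for a.e. $E$, where $m_b=e^TM^b_{+,N}(E)e$. We use countably many functions $f$, and fix an $E$ at which all these identities hold.

**Step 3: conclusion.** For rational $\eta>0$, let $Z_\eta=Z/(1+\eta e^{-i\theta_*/2}Z)$. This is a bounded holomorphic function of $Z$ in the half plane, and it maps $\Sigma$ into $\Sigma$. By (B.6),
$$\cos\theta_*\ \mathbb E|Z_\eta|^2\le\operatorname{Re}\big(e^{-i\theta_*}\mathbb EZ_\eta^2\big)\le\Big|\frac{m_b}{1+\eta e^{-i\theta_*/2}m_b}\Big|^2 .$$
Since $\theta_*<\pi/2$, Fatou's lemma gives $\mathbb E|Z|^2<\infty$.

For rational $s>0$, apply (B.6) to $e^{isZ}-(e^{isZ_-}+e^{isZ_+})/2$. We obtain
$$\mathbb E\big[e^{isZ}U_s\big]=0,\qquad U_s=1-\cos(s\Delta)\in[0,2].\tag{B.7}$$
Since $|1-e^{isZ}|\le s|Z|$ and $U_s^2\le2U_s$,
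$$\mathbb EU_s=\mathbb E\big[(1-e^{isZ})U_s\big]\le s\,(\mathbb E|Z|^2)^{1/2}\,(2\,\mathbb EU_s)^{1/2}.$$
Thus $\mathbb EU_s\le2s^2\,\mathbb E|Z|^2$, and $\mathbb E\Delta^2<\infty$ by Fatou's lemma. Finally, divide (B.7) by $s^2$ and let $s\to0$. Dominated convergence gives $\mathbb E\Delta^2=0$. Since $\Delta$ is real, it vanishes almost surely. $\Box$

## References

[1] N. Aronszajn and W. F. Donoghue, *On exponential representations of analytic functions in the upper half-plane with positive imaginary part*, J. Analyse Math., 5 (1956–57).

[2] A. Bernland, A. Luger, and M. Gustafsson, *Sum rules and constraints on passive systems*, J. Phys. A, 44 (2011), 145205.

[3] L. Borcea and J. Garnier, *Enhanced wave transmission in random media with mirror symmetry*, Proc. R. Soc. A, 480 (2024); arXiv:2401.15757.

[4] S. V. Breimesser and D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom., 3 (2000), pp. 385–403.

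[5] É. Chéron, S. Félix, and V. Pagneux, *Broadband-enhanced transmission through symmetric diffusive slabs*, Phys. Rev. Lett., 122 (2019), 125501.

[6] M. Davy, C. Ferise, É. Chéron, S. Félix, and V. Pagneux, *Experimental evidence of enhanced broadband transmission in disordered systems with mirror symmetry*, Appl. Phys. Lett., 119 (2021); arXiv:2111.07751.

[7] R. M. Fano, *Theoretical limitations on the broadband matching of arbitrary impedances*, J. Franklin Inst., 249 (1950).

[8] A. Flegontov and D. Rogozkin, *Symmetry-induced enhancement of transmission through a disordered system*, Phys. Rev. B, 111 (2025), 174205.

[9] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media*, Springer, 2007.

[10] D. Kinderlehrer and P. Pedregal, *Characterizations of Young measures generated by gradients*, Arch. Rational Mech. Anal., 115 (1991), pp. 329–365.

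[11] L. Qiu, Y. Zhang, and C.-K. Li, *Unitarily invariant metrics on the Grassmann space*, SIAM J. Matrix Anal. Appl., 27 (2005), pp. 507–531.

[12] C. Remling, *Generalized reflection coefficients*, Comm. Math. Phys., 337 (2015); arXiv:1406.1481.

[13] S. A. Sauter and C. Schwab, *Boundary Element Methods*, Springer, 2011.

[14] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[15] R. S. Whitney, P. Marconcini, and M. Macucci, *Huge conductance peak caused by symmetry in double quantum dots*, Phys. Rev. Lett., 102 (2009), 186802.

[16] S. S. A. Yuan, Z. Zhumabay, V. Asadchy, and P. del Hougne, *Symmetry-empowered through-barrier sensing in complex media*, arXiv:2605.09753 (2026).

[17] Z. Zhumabay, C. Ferise, V. Pagneux, S. Rotter, and M. Davy, *Inverse design of mirror-symmetric disordered systems for broadband perfect transmission*, Laser Photonics Rev. (2026), e01055; arXiv:2505.01220.
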